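\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Pleijel's theorem in phase space]{A phase-space proof of Pleijel's theorem for the quantum harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Charron's asymptotic bound on the number of nodal domains for the quantum harmonic oscillator, in every dimension and for arbitrary frequencies. It consists in packing disjoint sets, one for each nodal domain, into an ellipsoid in phase space.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Pleijel's nodal domain theorem}

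The nodal domains of a continuous real function $f$ are the connected components of $\{f\neq 0\}$. We write $\mu(f)$ for their number. For the $k$-th Dirichlet eigenfunction $f_k$ of a bounded domain in $\R^n$, Courant's theorem gives $\mu(f_k)\le k$. Pleijel \cite{Pleijel} for $n=2$, and B\'erard and Meyer \cite{BerardMeyer} in general, showed that the upper limit of $\mu(f_k)/k$ is at most
\begin{equation}\label{gamma}
\gamma(n)=\frac{2^{n-2}n^2\,\Gamma(n/2)^2}{j^{\,n}}=\frac{(2\pi)^n}{\sigma_n^2\,j^{\,n}}\,,
\end{equation}
which is less than $1$ when $n\ge2$. Throughout, $j$ stands for the first positive zero of the Bessel function $J_{\frac n2-1}$, and $\sigma_n=\pi^{n/2}/\Gamma(\frac n2+1)$ for the volume of the unit ball of $\R^n$.

\subsection{Quantum harmonic oscillator}

Consider the operator $H=-\Delta+V$ in $L^2(\R^n)$, where $V$ is a positive-definite quadratic form. After a rotation,
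\[
V(x)=\sum_{i=1}^n a_i^2x_i^2\,,\qquad a_1,\dots,a_n>0\,.
\]
Products of Hermite functions form an orthogonal basis of eigenfunctions (see \cite{Szego}), with eigenvalues
\begin{equation}\label{spectrum}
\sum_{i=1}^n a_i(2m_i+1)\,,\qquad m\in\{0,1,2,\dots\}^n\,.
\end{equation}
We list these with multiplicity as $\lambda_1<\lambda_2\le\lambda_3\le\cdots$. Each eigenfunction is a finite linear combination of such products, so it is smooth and tends to $0$ at infinity. Nothing else about its form will be used.

\subsection{Main result}

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Charron \cite{Charron}]\label{main}
For each $k$, let $f_k$ be any real eigenfunction of $H$ with eigenvalue $\lambda_k$. Then
\[
\limsup_{k\to\infty}\frac{\mu(f_k)}{k}\le\gamma(n)\,.
\]
\end{theorem}

The $a_i$ are arbitrary, so multiple eigenvalues are allowed. The proof relies only on (\ref{spectrum}) and the classical Faber--Krahn inequality. Rescaling one function in it also gives a remainder estimate.

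\begin{theorem}\label{remainder}
There is a constant $C$, depending only on $n$ and $V$, such that
\[
\mu(f_k)\le\gamma(n)\,k+C\,k^{1-\frac{2}{3n}}\qquad\text{for all }k\ge1\,.
\]
\end{theorem}

\subsection{Earlier proofs}

The difficulty in Theorem \ref{main} is that a nodal domain may be unbounded, and that $V$ may vary greatly on it. Charron \cite{Charron} cuts the region $\{V<\lambda_k\}$ into a growing number of shells. He counts the nodal domains inside a shell by the Faber--Krahn inequality, and the others by Milnor's bound on Betti numbers. That method was extended to radial potentials in \cite{CHH}.

The closest work to ours, and the simplest earlier proof that we know, is that of Charron and L\'ena \cite{CharronLena}, which covers much more general potentials. Building on \cite{Lena}, they avoid algebraic geometry by applying the Faber--Krahn inequality to a localized piece of each nodal domain. We keep this idea. Their proof constructs a partition of unity on overlapping cubes whose size depends on the eigenvalue $\lambda$. It selects a cube for each domain using the multiplicity of the covering, applies the IMS localization formula, and counts cube by cube. The resulting sum of suprema is then compared with $\int(\lambda-V)_+^{n/2}$, and a second limit removes the loss caused by the overlaps.

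The proof below treats all nodal domains alike and counts them by a single comparison of volumes. There is no decomposition of $\R^n$ into shells or cubes, no sum to compare with an integral, and no auxiliary parameter to tune.

\subsection{Sketch of the proof of Theorem \ref{main}}

Pleijel divides the available volume by the least volume of a nodal domain. We make this division in the phase space $\R^n\times\R^n$, where the available volume is finite.

Let $\Omega$ be a nodal domain at energy $\lambda$. We slide one fixed bump function over $\Omega$. On average, cutting off with it raises the energy by a constant. So some piece $U$ of $\Omega$, near a point $y$, supports a function whose Rayleigh quotient $\rho^2$ satisfies $\rho^2+V(y)\le\lambda+O(1)$. The Faber--Krahn inequality says exactly that $U\times\{|\xi|<\rho\}$ has volume at least $\sigma_n^2j^n$. These sets are disjoint, and they lie in a slight enlargement of the ellipsoid $\{|\xi|^2+V(x)<\lambda\}$. For $\lambda=\lambda_k$, this ellipsoid has volume about $(2\pi)^nk$, which gives the constant (\ref{gamma}).

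\begin{remark}
Averaging over the translates of a cutoff is Lieb's device \cite{Lieb}. He used it for the Laplacian, and deduced that a domain with small first eigenvalue has a large intersection with some ball. The version with a potential, formula (\ref{average}) below, is a standard computation with coherent states; see \cite[Chapter 12]{LiebLoss}. To our knowledge, what is new here is its use to pack nodal domains in phase space.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Eigenvalues of $H$}

Put $A=2^nn!\,a_1\cdots a_n$. As in \cite{Charron}, we compare $k$ with the volume of a simplex. The set
\[
\Big\{t\in[0,\infty)^n:\ \sum_{i=1}^n a_i(2t_i+1)<\lambda_k\Big\}
\]
has volume $(\lambda_k-\lambda_1)^n/A$. By (\ref{spectrum}) it contains fewer than $k$ integer points $m$, and the corresponding cubes $m+[0,1)^n$ cover it. Hence
\begin{equation}\label{weyl}
k\ge\frac{(\lambda_k-\lambda_1)^n}{A}\,.
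\end{equation}

\subsection{Nodal domains in phase space}

We write $|\cdot|$ for the Lebesgue measure of a set, $\|\cdot\|$ for the norm of $L^2(\R^n)$, and
\[
Q(u)=\int_{\R^n}\big(|\nabla u|^2+Vu^2\big)\,dx\,.
\]
We use the Faber--Krahn inequality (see \cite[Section 3.2]{Henrot}) in this form: if $U\subset\R^n$ is bounded and open, and $v\not\equiv0$ is Lipschitz with compact support in $U$, then
\begin{equation}\label{FK}
|U|\left(\frac{\|\nabla v\|}{\|v\|}\right)^n\ge\sigma_n\,j^{\,n}\,.
\end{equation}

The expression $N(x,\xi)=\sqrt{V(x)+|\xi|^2}$ is a Euclidean norm on $\R^{2n}$. Since $\sigma_{2n}=\pi^n/n!$, its balls have volume
\begin{equation}\label{ball}
|\{N<R\}|=\frac{\pi^nR^{2n}}{n!\,a_1\cdots a_n}=\frac{(2\pi)^nR^{2n}}{A}\,.
\end{equation}

Fix a smooth, real, even function $\chi$ with compact support in $\{V<1\}$ and $\|\chi\|=1$. Put $c=Q(\chi)+1$.

\begin{lemma}\label{cell}
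Let $\Omega$ be a nodal domain, bounded or not, of an eigenfunction $f$ with eigenvalue $\lambda$. Then
\[
\Big|(\Omega\times\R^n)\cap\big\{N<\sqrt{\lambda+c}+1\big\}\Big|\ \ge\ \sigma_n^2\,j^{\,n}\,.
\]
\end{lemma}

\begin{proof}
We may assume that $f>0$ in $\Omega$. For $\varepsilon>0$, let $u_\varepsilon=(f-\varepsilon)_+$ in $\Omega$ and $u_\varepsilon=0$ elsewhere. Since $f$ vanishes on $\partial\Omega$ and at infinity, $u_\varepsilon$ is Lipschitz with compact support in $\Omega$. Testing $Hf=\lambda f$ against it gives
\[
Q(u_\varepsilon)\le\int_\Omega\big(\nabla f\cdot\nabla u_\varepsilon+Vfu_\varepsilon\big)=\lambda\int_\Omega fu_\varepsilon\le\lambda\int_\Omega f^2\,.
\]
As $\varepsilon\to0$ we have $\|u_\varepsilon\|^2\to\int_\Omega f^2$. So for a small $\varepsilon$, the function $u=u_\varepsilon/\|u_\varepsilon\|$ satisfies $Q(u)<\lambda+1$.

For $y\in\R^n$, let $v_y(x)=\chi(x-y)u(x)$. The substitution $z=x-y$ gives $\int\|v_y\|^2\,dy=1$ and
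\begin{equation}\label{average}
\begin{split}
&\int\Big(\|\nabla v_y\|^2+V(y)\|v_y\|^2\Big)\,dy\\
&\quad=\iint\Big(\big|\chi(z)\nabla u(x)+u(x)\nabla\chi(z)\big|^2+V(x-z)\chi(z)^2u(x)^2\Big)\,dz\,dx\\
&\quad=Q(u)+Q(\chi)\,.
\end{split}
\end{equation}
Indeed, when the square and the quadratic form $V(x-z)$ are expanded, the cross terms are odd in $z$ and integrate to zero. Since $Q(u)+Q(\chi)<\lambda+c$, there is a point $y$ with
\[
\|\nabla v_y\|^2+V(y)\|v_y\|^2<(\lambda+c)\,\|v_y\|^2\,.
\]
In particular $v_y\not\equiv0$, and $\rho=\|\nabla v_y\|/\|v_y\|$ satisfies $\rho^2+V(y)<\lambda+c$.

The function $v_y$ has compact support in $U=\{x\in\Omega: V(x-y)<1\}$. By (\ref{FK}), the set $U\times\{|\xi|<\rho\}$ has volume $|U|\,\sigma_n\rho^n\ge\sigma_n^2j^n$. It is contained in $\Omega\times\R^n$, and each of its points satisfies
\[
N(x,\xi)\le N(y,\xi)+N(x-y,0)<\sqrt{\lambda+c}+1\,.\qedhere
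\]
\end{proof}

\subsection{Counting the nodal domains}

As $\Omega$ runs over the nodal domains of $f_k$, the sets $\Omega\times\R^n$ are disjoint. Lemma \ref{cell} therefore gives $\mu(f_k)\,\sigma_n^2j^n\le|\{N<R\}|$ with $R=\sqrt{\lambda_k+c}+1$. By (\ref{ball}) and (\ref{gamma}), this reads
\begin{equation}\label{count}
\mu(f_k)\le\gamma(n)\,\frac{R^{2n}}{A}\,.
\end{equation}
Dividing by (\ref{weyl}), we find for $k\ge2$ that
\[
\frac{\mu(f_k)}{k}\le\gamma(n)\left(\frac{\big(\sqrt{\lambda_k+c}+1\big)^2}{\lambda_k-\lambda_1}\right)^{n}.
\]
Since $\lambda_k\to\infty$, the right-hand side tends to $\gamma(n)$. Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{remainder}}

For $0<r\le1$, the function $\chi_r(z)=r^{-n/2}\chi(z/r)$ is even and supported in $\{V<r^2\}$. It satisfies $\|\chi_r\|=1$ and $Q(\chi_r)+1\le c\,r^{-2}$. Use it in place of $\chi$ in the proof of Lemma \ref{cell}, with $U=\{x\in\Omega:V(x-y)<r^2\}$. Then (\ref{count}) holds with
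\[
R=\sqrt{\lambda_k+c\,r^{-2}}+r\,.
\]
If $\lambda_k\ge1$, take $r=\lambda_k^{-1/6}$, so that $R\le\lambda_k^{1/2}+(1+\frac c2)\lambda_k^{-1/6}$. By (\ref{weyl}) we have $\lambda_k\le(Ak)^{1/n}+\lambda_1$, and therefore
\[
R^{2n}\le\lambda_k^n+C_1\lambda_k^{n-\frac23}\le Ak+C_2\,k^{1-\frac{2}{3n}}\,,
\]
where $C_1$ and $C_2$ depend only on $n$ and $V$. Inserting this in (\ref{count}) gives the stated bound. If $\lambda_k<1$, the choice $r=1$ bounds $\mu(f_k)$ by a constant depending only on $n$ and $V$, which we absorb in $C$. \qed

\begin{remark}
For a quadratic potential, an error of the same order $\lambda^{n-2/3}$ appears in \cite[Section 3.2]{CharronLena}. There the main term carries an extra factor $(1+2\delta)^n$, where $\delta$ measures the overlap of the cubes, and the constant in the error depends on $\delta$. No such factor arises here, because each nodal domain is counted once.
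\end{remark}

\begin{thebibliography}{99}

\bibitem{BerardMeyer} P. B\'erard and D. Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 513--541.

\bibitem{Charron} P. Charron, \emph{A Pleijel-type theorem for the quantum harmonic oscillator}, J. Spectr. Theory \textbf{8} (2018), 715--732; arXiv:1512.07880.

\bibitem{CHH} P. Charron, B. Helffer and T. Hoffmann-Ostenhof, \emph{Pleijel's theorem for Schr\"odinger operators with radial potentials}, Ann. Math. Qu\'ebec \textbf{42} (2018), 7--29; arXiv:1604.08372.

\bibitem{CharronLena} P. Charron and C. L\'ena, \emph{Pleijel's theorem for Schr\"odinger operators}, Ann. Henri Poincar\'e \textbf{26} (2025), 759--786; arXiv:2105.12450.

\bibitem{Henrot} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, Basel, 2006.

\bibitem{Lena} C. L\'ena, \emph{Pleijel's nodal domain theorem for Neumann and Robin eigenfunctions}, Ann. Inst. Fourier \textbf{69} (2019), 283--301.

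\bibitem{Lieb} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem{LiebLoss} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., Providence, 2001.

\bibitem{Pleijel} \AA. Pleijel, \emph{Remarks on Courant's nodal line theorem}, Comm. Pure Appl. Math. \textbf{9} (1956), 543--550.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}

\end{document}
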